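\documentclass[final,12pt]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1.}}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{frontmatter}

\title{On dynamic programming over graphs with bounded thinness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonomo and de Estrada proved that a large family of optimization
problems, with list, adjacency and weight restrictions, is
polynomial on graphs given with a $k$-thin representation, and that
domination restrictions can be added if the representation is
proper. We give one short proof of both results. It substitutes a
partial solution into the restrictions, deletes those implied by
others, and counts what can remain. It needs no transition rules
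between states and no guess about the rest of the solution. The
proof also covers any fixed bounds on numbers of neighbors, and it
never uses that the representation is proper.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A graph is \emph{$k$-thin} if its vertices can be ordered and split
into $k$ classes so that, whenever $x<x'<y$ and $x,x'$ share a
class, $y$ is adjacent to $x'$ if it is adjacent to $x$. The notion
is due to Mannino, Oriolo, Ricci, and Chandran~\cite{MORC}, who
solved maximum weighted stable set in polynomial time for fixed
$k$, given the order and the classes. Bonomo, Mattia, and
Oriolo~\cite{BMO} did the same for capacitated coloring with a
fixed number of colors. The main result of Bonomo and de
Estrada~\cite[Sections 6 and 6.1]{BE} places both algorithms in a
framework that includes weighted list matrix partition problems
and, for \emph{proper} $k$-thin graphs, domination restrictions.
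Their proof builds a digraph of states. Besides weight bounds, a
state carries five families of parameters, and the arcs are
specified by about thirty conditions.

A second approach goes through mim-width, which is at most the
thinness~\cite{BE}. The algorithm of Bui-Xuan, Telle, and
Vatshelle~\cite{BTV}, with the bounds of Belmonte and
Vatshelle~\cite{BV}, solves locally checkable problems on
decompositions of bounded mim-width. It was extended to size and
connectivity restrictions in~\cite{BK,BDJ,GM}. So domination
problems are already known to be polynomial without properness. The
tables in this approach are indexed by pairs: a neighborhood
equivalence class for the partial solution, and a guessed class for
its completion. One computes representatives of the classes and
proves a recurrence between compatible pairs. Moreover, a bound on
mim-width alone cannot give the framework of~\cite{BE}, because the
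framework includes maximum clique, which is NP-hard for linear
mim-width two~\cite{OST}. One would have to keep track of
equivalence classes in the complement graph too.

Here we prove the whole framework by a direct argument. Once the
first vertices have been assigned, everything they still require of
the later ones is an inequality on the number of later neighbors
they have in some set. These inequalities have a constant number of
forms. Among those of one form that come from one class, the
strongest implies all the others. Hence only polynomially many
different problems can remain, and it is enough to store a cheapest
partial solution for each. What remains is computed from the stored
partial solution itself, so there is no recurrence between states
to design or verify. Cliques, stable sets and domination are all
handled by the same step.

The ingredients have precedents. Merging partial assignments with
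the same residual formula is standard for decision diagrams. Bova
and Slivovsky~\cite{BS} combine it with nested clauses to compile
convex formulas, and theirs is the closest argument we know.
Storing representative partial solutions is the method
of~\cite{BK}. Item (S2) below is the neighborhood equivalence
of~\cite{BTV}, and we bound it by a small subset, as in~\cite{BV}.
Summarizing a class by an extreme vertex goes back
to~\cite{MORC,BMO,BE}. Our contribution is the common form for the
restrictions and the short proof that it yields. No result from
these papers is used in that proof.

Section~\ref{sec:def} contains the definitions and the one property
of thin graphs that we need. In Section~\ref{sec:main} we state and
prove the theorem. In Section~\ref{sec:ext} we extend it to
complements and compare our bounds with those of~\cite{BE}.

\section{Definitions and basic results}\label{sec:def}

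Let $G=(V,E)$ be a finite simple graph with $n\ge1$ vertices. We
write $N(v)$ and $N[v]$ for the open and the closed neighborhood of
$v$, and $w(S)=\sum_{v\in S}w(v)$ for a weight function $w$.

An order $v_1<\dots<v_n$ of $V$ and a partition of $V$ into $k$
classes are \emph{consistent} if $xy\in E$ implies $x'y\in E$ for
all $x<x'<y$ with $x,x'$ in the same class. They then form a
\emph{$k$-thin representation}. It is \emph{proper} if the reverse
order is also consistent with the partition.

A \emph{cut} is a pair $(A,B)$ with $A=\{v_1,\dots,v_s\}$ and
$B=V\setminus A$, where $0\le s\le n$. The \emph{trace} of a vertex
$x\in A$ is $T(x)=N(x)\cap B$.

\begin{lemma}\label{lem:chain}
In any cut of a $k$-thin representation, if $x<x'$ are vertices of
$A$ in the same class, then $T(x)\subseteq T(x')$.
\end{lemma}

\begin{proof}
If $y\in T(x)$, then $x<x'<y$ and $xy\in E$, so $x'y\in E$.
\end{proof}

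\section{Solving optimization problems with adjacency, weight and
domination restrictions}\label{sec:main}

Fix integers $k,r\ge1$ and $p,d\ge0$, and a polynomial $q$. Given
sets $S_1,\dots,S_r$, the \emph{label} of a vertex $v$ is
$\{j: v\in S_j\}$.

\medskip
\noindent\textit{Instance:}
\begin{itemize}
\item A graph $G=(V,E)$ with a $k$-thin representation.
\item Rational weights $w_1,\dots,w_t$ on $V$ and rational
coefficients $c_{ij}$, where $t$ is arbitrary.
\item Weights $b_1,\dots,b_p$ on $V$ with values in
$\{0,1,\dots,q(n)\}$.
\item A list $L(v)$ of labels for each vertex $v$, a symmetric
$r\times r$ matrix $M$ over $\{0,1,*\}$, and the bounds in (R3) and
(R4) below.
\end{itemize}

\noindent\textit{Question:} minimize or maximize
$\sum_{i,j}c_{ij}w_i(S_j)$ over all tuples $S=(S_1,\dots,S_r)$ of
subsets of $V$, not necessarily disjoint, that satisfy the
following restrictions.
\begin{itemize}
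\item[(R1)] The label of each vertex $v$ is in $L(v)$.
\item[(R2)] Distinct vertices $x\in S_i$ and $y\in S_j$ are
adjacent if $M_{ij}=1$, and nonadjacent if $M_{ij}=0$.
\item[(R3)] For $1\le h\le p$ and $J\subseteq\{1,\dots,r\}$, each
of $b_h(\bigcap_{j\in J}S_j)$ and $b_h(\bigcup_{j\in J}S_j)$ lies
in a prescribed interval.
\item[(R4)] For each pair $i,j$, and for $N^*(v)$ standing for
either $N(v)$ or $N[v]$,
\[
l\le |S_j\cap N^*(v)|\le u \qquad\text{for all } v\in S_i.
\]
The bounds $l\in\{0,\dots,d\}$ and $u\in\{0,\dots,d,\infty\}$
depend on $i$, $j$ and the choice of $N^*$.
\end{itemize}

Such a tuple is a \emph{solution}. The framework
of~\cite[Section 6]{BE} consists of (R1)--(R3). Its extension
in~\cite[Section 6.1]{BE} adds (R4) with $l\in\{0,1\}$ and
$u\in\{1,\infty\}$, for proper representations, so it is covered by
$d=1$. The integrality of the weights $b_h$ is implicit in the
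count of states in~\cite{BE}; without it, (R3) would encode
\textsc{Subset Sum}.

\begin{theorem}\label{thm:main}
In polynomial time, one can find an optimal solution or determine
that there is no solution. After reading the input, the algorithm
performs $O(tn+n^3\sigma)$ operations, where
\[
\sigma=(n+1)^{3(d+1)kr}\,(nq(n)+1)^{2^rp}.
\]
If {\rm(R4)} is absent, the exponent $3(d+1)kr$ can be replaced by
$2kr$.
\end{theorem}

Changing signs if necessary, we assume that the problem is a
minimization. Putting $v$ in $S_j$ has \emph{cost}
$\sum_i c_{ij}w_i(v)$, and the objective is the total cost. Unions
and restrictions of tuples are taken coordinatewise.

Fix a cut $(A,B)$. A \emph{partial solution} is a tuple $X$ of
subsets of $A$ that satisfies (R1), (R2) and the upper bounds of
(R4) in $G[A]$. The restriction of any solution to $A$ is a partial
solution. A \emph{completion} of $X$ is a tuple $Y$ of subsets of
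$B$ such that $X\cup Y$ is a solution.

Let $X$ be a partial solution, and regard $Y$ as unknown. For each
$i,j$, each $x\in X_i$ and each choice of $N^*$, put
$m=|X_j\cap N^*(x)|$. What (R2) and (R4) still require of $x$ and
$Y_j$ is exactly this:
\[
\begin{array}{ll}
|T(x)\cap Y_j|\ge |Y_j| &\quad\text{if } M_{ij}=1,\\[2pt]
|T(x)\cap Y_j|\le 0     &\quad\text{if } M_{ij}=0,\\[2pt]
|T(x)\cap Y_j|\ge l-m   &\quad\text{if } l>m,\\[2pt]
|T(x)\cap Y_j|\le u-m   &\quad\text{if } u<\infty.
\end{array}
\]
We call these inequalities the \emph{requests} of $X$. The
\emph{form} of a request consists of its index $j$, its direction,
and its right-hand side, with $|Y_j|$ treated as a symbol. The
right-hand side is one of $1,\dots,d,|Y_j|$ for the direction
$\ge$. It is one of $0,\dots,d$ for the direction $\le$, because
$m\le u$. So there are $2(d+1)r$ forms, and only $2r$ if (R4) is
absent. Requests with the same form and the same trace are
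identified.

A request is \emph{essential} if, among the requests of $X$ of its
form, its trace is inclusion-wise minimal (for $\ge$) or maximal
(for $\le$). Every request is implied by an essential one. The
\emph{signature} of $X$ consists of:
\begin{itemize}
\item[(S1)] its essential requests;
\item[(S2)] the numbers $\min\{d+1,|X_j\cap N(y)|\}$, for each $j$
and each $y\in B$ (omitted if (R4) is absent);
\item[(S3)] the total $b_h$-weight of the vertices of $A$ with
label $J$, for each $h$ and $J$.
\end{itemize}

\begin{lemma}\label{lem:same}
Partial solutions on $A$ with the same signature have the same
completions.
\end{lemma}

\begin{proof}
We check that $Y$ and the signature of $X$ determine whether
$S=X\cup Y$ is a solution. Within $A$, (R1) and (R2) hold, and
within $B$ they involve only $Y$. Together, (R2) across the cut and
(R4) at the vertices of $A$ are equivalent to the requests, and
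hence to those in (S1). At a vertex $y\in B$, (R4) compares
\[
|S_j\cap N^*(y)|=|X_j\cap N(y)|+|Y_j\cap N^*(y)|
\]
with bounds that are infinite or at most $d$. The outcome does not
change when the first summand is truncated at $d+1$, as in (S2).
Finally, membership in a set occurring in (R3) depends only on the
label. So the weight of that set is a sum of numbers from (S3),
plus a term that depends only on $Y$.
\end{proof}

\begin{lemma}\label{lem:few}
The partial solutions on $A$ have at most $\sigma$ different
signatures.
\end{lemma}

\begin{proof}
We use that $A$ has at most $(n+1)^a$ subsets of size at most $a$.

The essential requests of one form have pairwise incomparable
traces. By Lemma~\ref{lem:chain}, they come from different classes,
so they are specified by at most $k$ vertices. Thus (S1) has at
most $(n+1)^{2(d+1)kr}$ values, and at most $(n+1)^{2kr}$ if (R4)
is absent.

Let $Z_j$ consist of the last $d+1$ vertices of $X_j$ in each
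class, or all of them where there are fewer. If $y\in B$ has a
neighbor in $X_j\setminus Z_j$, then by Lemma~\ref{lem:chain} it is
adjacent to all $d+1$ vertices of $Z_j$ in that neighbor's class.
So replacing $X_j$ by $Z_j$ does not change (S2). Since
$|Z_j|\le(d+1)k$, (S2) has at most $(n+1)^{(d+1)kr}$ values.

Lastly, (S3) consists of $2^rp$ integers between $0$ and $nq(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_0=\{(\emptyset,\dots,\emptyset)\}$. For $s=1,\dots,n$,
extend each member of $F_{s-1}$ by giving $v_s$ each label in
$L(v_s)$. Discard the extensions that are not partial solutions on
$\{v_1,\dots,v_s\}$, and let $F_s$ contain one cheapest extension
for each signature that occurs. Return a cheapest member of $F_n$
that is a solution, or report that there is none.

Suppose that a solution exists. We claim that every $F_s$ contains
the restriction of some optimal solution. This is clear for $s=0$.
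Let $S$ be optimal, with its restriction to $\{v_1,\dots,v_{s-1}\}$
in $F_{s-1}$, and write $S=X\cup Y$ according to the cut after
$v_s$. Then $X$ is one of the extensions considered, and it is a
partial solution. So $F_s$ contains some $X'$ with the same
signature and no greater cost. By Lemma~\ref{lem:same}, $X'\cup Y$
is a solution, and it is optimal since costs add. This proves the
claim, and the case $s=n$ shows that the algorithm is correct.

The costs of the vertices are computed in $O(tn)$ operations. By
Lemma~\ref{lem:few}, each of the $n$ steps considers at most
$2^r\sigma$ extensions. In each step we first tabulate the
inclusions between traces in time $O(n^3)$, which is
$O(n^2\sigma)$. An extension can then be tested, and its cost and
signature computed from the definitions, in $O(n^2)$ operations.
With the traces of each form sorted, a signature is a string of
$O(n)$ bits, so equal signatures can be grouped using a trie. The
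total is $O(tn+n^3\sigma)$ operations, on numbers of polynomial
length.
\end{proof}

\subsection{Extending the theorem and comparing the numbers of
states}\label{sec:ext}

The algorithm reads the order but never the partition. Thinness
enters only in Lemma~\ref{lem:few}, and only through the fact that
$A$ splits into $k$ sequences along which the traces increase.
Complementing the graph replaces each trace $T$ by $B\setminus T$,
so the reversed sequences have the same property. This gives the
following statement, noted in~\cite{BE} for (R1)--(R3).

\begin{corollary}
Theorem~\ref{thm:main} also holds if the given order belongs to a
$k$-thin representation of the complement of $G$.
\end{corollary}

\begin{remark}\rm
No explicit running time is stated in~\cite{BE}, but the number of
states per layer is bounded there by $n^{2kr}(nq(n))^{2^{r+2}p}$
for (R1)--(R3), and by $n^{(k+4)kr}(nq(n))^{2^{r+2}p}$ with (R4).
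Up to constant factors, our number of signatures is never larger.
This is immediate without (R4). With (R4) and $d=1$ our exponent is
$6kr$, which is at most $(k+4)kr$ for $k\ge2$.

For a proper representation with $k=1$, the vertices of $A$ with
nonempty trace form a clique $K$. Fix $j$. If $|X_j\cap K|\le1$,
then the part of (S2) for $j$ is specified by one vertex rather
than two. Otherwise every vertex of $K$ has a neighbor in $X_j$, so
a request $|T\cap Y_j|\ge1$ can only have $T=\emptyset$. Either way
we save a factor of order $n$ for each $j$, and the exponent is
$5r=(k+4)kr$.
\end{remark}

\begin{remark}\rm
Counting up to $d+1$ in (S2) is what detects a vertex whose earlier
neighbors alone exceed its upper bound. As we read them, the
transition rules in the arXiv version of~\cite{BE} omit this test
when $u=1$. Take a triangle whose lists force $S_1=\{v_1,v_2\}$ and
$S_2=\{v_3\}$, and allow each vertex of $S_2$ at most one neighbor
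in $S_1$. There is no solution, yet none of those rules rejects the
assignment. Theorem~\ref{thm:main} shows that the result stated
there is nevertheless correct.
\end{remark}

\section{Conclusions and open problems}\label{sec:conc}

Both frameworks of~\cite{BE} follow from one observation: across a
cut of a $k$-thin representation, at most $k$ requests of each form
are essential. We leave two questions.
\begin{itemize}
\item Can connectivity restrictions, treated for mim-width
in~\cite{BK}, be included by an equally direct argument?
\item What is the smallest exponent, as a function of $k$, $r$ and
$d$, with which the framework can be solved?
\end{itemize}

\end{document}
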